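\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\eProof}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\LARGE Sharp and Distribution-Free Optimality Gaps\\[4pt] for Staffing Call Centers with Co-sourcing}\\[12pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

\noindent
A call center fixes its staff before it learns its arrival rate, and can later pass individual calls to a vendor for a fee. Ko\c{c}a\u{g}a, Armony and Ward proposed a policy $U$ for this problem that combines square-root staffing with threshold outsourcing. They proved that its cost exceeds the minimum by $o(\sqrt\lambda)$ when the arrival rate fluctuates on the scale $\sqrt\lambda$ around its mean $\lambda$, and they asked whether its observed accuracy at other scales has a theoretical explanation.

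We remove the assumption on the arrival rate. If the rate has mean absolute deviation $\sigma$, the optimality gap of $U$ is $O((\lambda+\sigma^2)/\lambda^{3/2})$. This bound is sharp for every $\sigma$ from order $\sqrt\lambda$ to order $\lambda$. In the original regime the gap is therefore $O(1/\sqrt\lambda)$, while over all distributions it can reach order $\sqrt\lambda$. We then construct an explicit policy whose gap is at most $C/\sqrt{1+\nu}$ for \emph{every} arrival rate distribution with a finite mean. Here $\nu$ is the newsvendor staffing level, and $C$ depends on neither the distribution nor the staffing cost.

\noindent\hrulefill

\section{Introduction}

Call center agents are scheduled from forecasts, and forecasts are often wrong. Co-sourcing limits the damage. The firm keeps its own agents, and when the line grows too long it pays a vendor to take the next call. The manager then has two linked decisions: how many agents to schedule, and how long to let the line grow once the day's arrival rate is known.

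\cite{KAW}, henceforth KAW, formulated this problem for the $M/M/N+M$ queue and derived a policy $U$ from a diffusion approximation. Their main result (Theorem~2 there) assumes that the arrival rate is $\Lambda=\lambda+X\sqrt\lambda$, with $X$ a fixed integrable random variable of mean zero. It states that the optimality gap, meaning the cost of the policy minus the minimum cost, is $o(\sqrt\lambda)$ as $\lambda\to\infty$. In their experiments the gap was far smaller than this, and it stayed small under much larger forecast errors. They left the explanation open.

Two questions follow. How large is the gap of $U$ when nothing is assumed about $\Lambda$? Is there an explicit policy whose gap vanishes in large systems, whatever the distribution of $\Lambda$? We answer both. Our contributions are the following.

\begin{itemize}
\item A \emph{sharp bound} for $U$ (Theorem~\ref{thm:U}). Its worst-case gap has order $(\lambda+\sigma^2)/\lambda^{3/2}$, where $\sigma=E|\Lambda-\lambda|$ ranges from order $\sqrt\lambda$ to order $\lambda$. Under the hypothesis of KAW, this replaces $o(\sqrt\lambda)$ by $O(1/\sqrt\lambda)$. If $\Lambda$ has a density of height $O(1/\sigma)$, the gap is never more than $O(\log^2\lambda)$.
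\item A \emph{distribution-free policy} $V$ (Theorem~\ref{thm:V}). Its gap is at most $C/\sqrt{1+\nu}$, where $\nu$ is the newsvendor staffing level. Atoms, holes in the support and heavy tails are all allowed.
\item A \emph{uniform expansion} of the optimally controlled cost (Theorem~\ref{thm:exp}). With $N$ agents its error is $O(1/\sqrt N)$ at every load. It also settles the approximation question in Section~6.5 of KAW (Corollary~\ref{cor:question}).
\end{itemize}

After a review of the literature, Section~\ref{sec:model} sets up the model and Section~\ref{sec:exact} reduces the outsourcing problem to one scalar equation. Section~\ref{sec:asy} develops the expansion. Section~\ref{sec:U} treats $U$, Section~\ref{sec:V} treats $V$, and Section~\ref{sec:concl} concludes. The proofs are collected in the electronic companion that follows the references.

\medskip\noindent{\bf Literature Review}

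For a known arrival rate, square-root staffing rests on the limits of \cite{HW} and \cite{GMR}, and its asymptotic optimality was studied by \cite{BMR}. Second-order corrections were obtained by \cite{JLZ} and, with abandonment, by \cite{ZLZ}. \cite{Ran} showed that the gap of square-root staffing is $o(1)$, and noted that it is $O(1/\sqrt\lambda)$ for the $M/M/N$ queue. His observation that a flat objective turns an $O(1)$ approximation error into a smaller gap underlies our Theorem~\ref{thm:U}. We need a version of it that is uniform over distributions, including those for which the objective has almost no curvature.

For a known staffing level and arrival rate, outsourcing is the admission control problem of \cite{KW}, who proved that a threshold is optimal and solved the diffusion limit. \cite{JLS} and \cite{SBJL1,SBJL2} derived threshold equations, Euler--Maclaurin expansions and optimality gaps for controlled many-server queues in the Halfin--Whitt regime. Like them, we express the cost through idleness and queue length and compare sums with integrals. Their results concern a known, critical load. A general random rate also sends the system into heavy overload and light traffic.

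Approximations that hold at all loads were established for the uncontrolled Erlang-A queue by \cite{GHM} and \cite{BDF}. They give the mean queue length up to $O(1)$. \cite{HG} obtained universal bounds and controls for a single-server queue. The arrival rate is known in all three papers. For a random rate and no outsourcing, \cite{BRZ} showed that newsvendor staffing is very accurate when rate uncertainty dominates queueing variability. When the two are comparable, its gap can be of order $\sqrt\lambda$. We know of no earlier bound for the joint problem beyond that of KAW, and of no earlier staffing rule whose gap vanishes uniformly over distributions, with or without outsourcing.

\section{Model Description}\label{sec:model}

The model is that of KAW. The arrival rate $\Lambda\ge0$ has finite mean $\lambda$ and mean absolute deviation $\sigma=E|\Lambda-\lambda|\le2\lambda$. The manager first chooses $N\in\{0,1,\dots\}$ agents, each costing $c$ per unit time. She then observes $\Lambda=l$, and calls arrive in a Poisson stream of rate $l$. Service times are exponential with mean $1$, and each waiting caller abandons at rate $\gamma>0$. A routing policy $\pi$ admits a call with probability $\pi_j$ when $j$ calls are present, and outsources it otherwise. An outsourced call costs $p$ and an abandonment costs $a$. Put
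\[
q=\min(a,p),\qquad h=(a-q)\gamma .
\]
We assume $0<c<q$, since otherwise there is no staffing problem to solve. The case $h>0$ is co-sourcing. When $h=0$ the vendor is never used.

Let $z_\pi(N,l)$ be the long-run average cost of outsourcing and abandonment, and let $z(N,l)=\min_\pi z_\pi(N,l)$. If $N=0$ or $l=0$, then $z(N,l)=ql$. A policy $u=(N,\pi)$, in which $\pi$ may depend on $l$, has cost $\cC(u)=cN+E z_\pi(N,\Lambda)$. We also write
\[
\cC(N)=cN+Ez(N,\Lambda),\qquad \cC^{\opt}=\min_N\cC(N)=\cC(N^{\opt}).
\]
The \emph{optimality gap} of $u$ is $\cC(u)-\cC^{\opt}$.

We write $x^\pm=\max(\pm x,0)$ and $\br{x}=1+|x|$, and $\phi,\Phi$ denote the standard normal density and distribution function. The letters $C$ and $\delta$ denote positive constants that may change from line to line. These constants, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $(a,p,\gamma)$. The exception is Theorem~\ref{thm:U} and its proof, where they may also depend on $c$.

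\section{Exact Analysis}\label{sec:exact}

Fix $N\ge1$ and $l>0$, and let the state $y$ be the number of calls present minus $N$. Define
\[
b(y)=\gamma y^+-y^-,\qquad f(y)=qy^-+hy^+,\qquad
u_\Gamma(y)=\begin{cases}\Gamma+qy,&y\le0,\\ (\Gamma-hy)^+,&y>0.\end{cases}
\]
The stationary weights satisfy $w(0)=1$ and $l\,w(y-1)=(N+b(y))w(y)$, and they vanish for $y<-N$. Let
\[
Z(k)=\sum_{y\le k}w(y),\qquad W(x)=\sum_y(x-y)^+w(y),\qquad \Psi(\Gamma)=\sum_yu_\Gamma(y)w(y).
\]
Then $B=1/Z(0)$ is the Erlang loss probability. For $h>0$ and $\Gamma\ge0$,
\begin{equation}\label{eq:PsiW}
\Psi(\Gamma)=hW(\Gamma/h)-(h+q)W(0).
\end{equation}
For an integer $K\ge0$, \emph{threshold $K$} is the rule that outsources a call when $N+K$ calls are present. We denote its cost by $z_K$.

The optimality of a threshold is due to \cite{KW}. We need it in the following quantitative form.

\begin{proposition}\label{prop:exact} (The optimal threshold and the cost of missing it.)
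The function $\Psi$ has a unique zero $G>0$, and $z(N,l)=q(l-N)+G$. If $h=0$, never outsourcing is optimal. If $h>0$, the threshold $K^\star=\lfloor G/h\rfloor$ is optimal, and for every integer $K\ge0$ and real $\Gamma$,
\begin{align}
z_K-z&\le (h+q)(1+|K-G/h|)^2B,\label{eq:miss1}\\
z_K-z&\le (1+q/h)\,|\Gamma-G|\qquad\text{if }K=\lfloor\Gamma^+/h\rfloor .\label{eq:miss2}
\end{align}
\end{proposition}

\begin{lemma}\label{lem:rough} (Rough bounds.) Let $m=(N-l)/\sqrt N$.
\begin{enumerate}[(i)]
\item $0\le z-q(l-N)^+\le C\sqrt N/\br m$.
\item If $l\le N$, then $B\le Ce^{-m^2/8}/\sqrt N$ and $z\le qlB$. If also $h>0$, then $z_K\le alB$.
\item If $l>N$, then $B\le C\br m/\sqrt N$. If also $h>0$, then $z_K\le q(l-N)+C\sqrt N/\br m+hK$.
\end{enumerate}
\end{lemma}

\section{Asymptotic Analysis}\label{sec:asy}

\subsection{The Diffusion Cost}

For real $m$ let $\hat w(x)=\exp(-mx-xb(x)/2)$, and let $\hat G=\hat G(m)>0$ be the unique solution of
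\begin{equation}\label{eq:Ghat}
\int u_{\hat G}(x)\hat w(x)\,dx=0 .
\end{equation}
Put $\hat T=\hat G/h$ (so $\hat T=\infty$ if $h=0$), $\hat z=\hat G-qm$, and $\hat Z=\int_{-\infty}^{\hat T}\hat w$. Integrating $\hat w'=-(m+b)\hat w$ gives
\begin{equation}\label{eq:zhat}
\hat z\hat Z=q\hat w(\hat T)+a\gamma\int_0^{\hat T}x\hat w(x)\,dx .
\end{equation}
Thus $\hat z$ is the diffusion cost of the threshold $\hat T$. For $h>0$, the relation $h\hat T=\hat z+pm$ is the threshold equation of KAW. In their notation, $\hat T(m)$ is $\hat T^\star(m)$ and $\hat z(m)$ is $\hat z(m,\hat T^\star(m))$.

The second-order term is also a ratio of Gaussian integrals:
\begin{equation}\label{eq:G1}
\hat G_1(m)=-\frac1{\hat Z}\int u_{\hat G}P\hat w,\qquad P(x)=\frac{xb(x)^2}{6}-\frac{b(x)}2 .
\end{equation}
We will use the combinations
\[
g=\hat z-qm^-,\qquad g_1=\hat G_1+\tfrac12q(m^+)^2,\qquad \hat z_1=\hat G_1+\tfrac12m^2\hat G' .
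\]
On each of the half-lines $m\ge0$ and $m\le0$ we have $\hat z_1=g_1+m^2g'/2$. We call $m\ge0$ a \emph{Gaussian side} and put $\psi(m)=e^{-m^2/2}$ there. If $h=0$, then $m\le0$ is also a Gaussian side, with $\psi(m)=e^{-m^2/(2\gamma)}$. If $h>0$, we call $m\le0$ the \emph{algebraic side} and put $L=\log(1+q/h)$.

\begin{proposition}\label{prop:shape} (Shape of the diffusion cost.)
\begin{enumerate}[(i)]
\item The functions $\hat z$ and $\hat G_1$ are smooth, $-q<\hat z'<0$, and $\hat z''>0$.
\item On a Gaussian side, $g\asymp\psi/\br m^2$ and $\hat z''\asymp\psi$. Moreover, $g$, $g_1$ and their first two derivatives are $O(\br m^C\psi)$.
\item If $h>0$, there are $F_0,F_1\in C^\infty[0,1]$ with $F_0(0)=hL$ such that, for $m\le-1$,
\[
\hat G(m)=|m|^{-1}F_0(m^{-2}),\qquad \hat G_1(m)=m^{-2}F_1(m^{-2}).
\]
In particular, $\hat z''\asymp\br m^{-3}$ on the algebraic side.
\end{enumerate}
\end{proposition}

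It follows that $g_1$ and $\hat z_1$ are bounded and that, on both half-lines,
\begin{equation}\label{eq:poly}
|g^{(k)}|\le C\br m^{-1-k}\quad(k=0,1,2),\qquad |g_1'|+|\hat z_1'|\le C\br m^{-3}.
\end{equation}

\subsection{An Expansion That Holds at Every Load}

In heavy overload the optimal threshold stays bounded as $N$ grows, so the discreteness of the queue matters. Two adjustments account for this. First, we measure the load logarithmically:
\[
\theta=\log(l/N),\qquad s=-\theta\sqrt N .
\]
Second, for $\theta>0$ we introduce the increasing map
\[
\cL_\theta(k+r)=k+\frac{e^{\theta r}-1}{e^\theta-1},\qquad k\in\mathbb Z,\quad 0\le r<1 .
\]
It converts the newsvendor cost for exponential demand into the cost for geometric demand, familiar from base-stock control of a make-to-stock queue. It is $(1+\theta)$-Lipschitz, and $0\le x-\cL_\theta(x)\le\min(1,\theta)$. Our approximation is
\begin{equation}\label{eq:ztilde}
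\tilde z(N,l)=q(l-N)^++\begin{cases}h\,\cL_\theta(\tilde g/h),&h>0\text{ and }l>N,\\ \tilde g,&\text{otherwise,}\end{cases}
\qquad \tilde g=\sqrt N g(s)+g_1(s),
\end{equation}
with $\tilde z(N,0)=0$. Let $\omega(s)=e^{-s^2/3}$ for $s\ge0$ and $\omega(s)=1/\br s$ for $s\le0$.

\begin{theorem}\label{thm:exp} (Uniform expansion.) For all $N\ge1$ and $l\ge0$,
\[
|z(N,l)-\tilde z(N,l)|\le C\left(\frac{\omega(s)}{\sqrt N}+\frac1N\right).
\]
\end{theorem}

\begin{corollary}\label{cor:linear}
For all $N\ge1$ and $l\ge0$, with $m=(N-l)/\sqrt N$,
\[
\bigl|z(N,l)-\sqrt N\hat z(m)-\hat z_1(m)\bigr|\le C\min\{1,\br m/\sqrt N\}.
\]
In particular, $z(N,l)=\sqrt N\hat z(m)+O(1)$.
\end{corollary}

\section{The Optimality Gap of the Universal Policy}\label{sec:U}

The policy $U$ of KAW is defined as follows. Let $n$ be the real minimizer of
\[
\cC_0(x)=cx+\sqrt\lambda\,E\hat z\left(\frac{x-\Lambda}{\sqrt\lambda}\right).
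\]
In their notation, $n=\lambda+\beta^\star\sqrt\lambda$. The staffing level $N_U$ is the nonnegative integer nearest to $n$. If $h>0$ and $\Lambda=l$, the threshold is $K_U=\lceil\sqrt l\;\hat T((n-l)/\sqrt\lambda)\rceil$. If $h=0$, nothing is outsourced.

\begin{theorem}\label{thm:U} (The gap of $U$.) Let $\lambda\ge1$.
\begin{enumerate}[(i)]
\item For every distribution of $\Lambda$,
\[
\cC(U)-\cC^{\opt}\le C\,\frac{\lambda+\sigma^2}{\lambda^{3/2}} .
\]
\item There is a constant $C_0$ such that, whenever $C_0\sqrt\lambda\le\bar\sigma\le2\lambda$, some two-point distribution with mean $\lambda$ and $\sigma\le\bar\sigma$ satisfies
\[
\cC(U)-\cC^{\opt}\ge\cC(N_U)-\cC^{\opt}\ge\delta\,\frac{\lambda+\bar\sigma^2}{\lambda^{3/2}} .
\]
\item If $\Lambda$ has a density bounded by $\bar d/\sigma$, then
\[
\cC(U)-\cC^{\opt}\le C(1+\bar d)\,\frac{\sqrt\lambda+\sigma}{\lambda}\,\log^2\left(2+\frac{\sigma}{\sqrt\lambda}\right).
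\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm (Comparison to KAW.)
If $\Lambda=\lambda+X\sqrt\lambda$, part (i) bounds the gap by $C(1+E|X|)^2/\sqrt\lambda$. For $\bar\sigma=C_0\sqrt\lambda$, the distribution in part (ii) has this form with a fixed $X$, so the rate $1/\sqrt\lambda$ cannot be improved. The worst-case gap is $o(\sqrt\lambda)$ exactly when $\sigma=o(\lambda)$, and it is bounded exactly when $\sigma=O(\lambda^{3/4})$. Part (iii) covers the uniform distributions on which most of the experiments of KAW are based.
\end{remark}

Section~6.5 of KAW asks whether $\sqrt\lambda E\hat z((N-\Lambda)/\sqrt\lambda)$ is within $O(1)$ of the expected operating cost when nothing is outsourced. That cost is the case $h=0$ of our model. The answer is no in general, and yes under a density bound. Let $\chi=\hat z-m\hat z'=g-mg'$, which is positive by Proposition~\ref{prop:shape}(i).

\begin{corollary}\label{cor:question} (Accuracy of the approximation behind $U$.)
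For $N\ge1$ and $\lambda>0$,
\[
Ez(N,\Lambda)-\sqrt\lambda\,E\hat z\left(\frac{N-\Lambda}{\sqrt\lambda}\right)=\int_{\sqrt\lambda}^{\sqrt N}E\chi\left(\frac{N-\Lambda}{r}\right)dr+O(1).
\]
The left side is at least $\delta\sqrt\lambda-C$ if $\Lambda$ is uniform on $\{\lambda/2,3\lambda/2\}$ and $N=3\lambda/2$. It is $O(1+\bar d\,|N-\lambda|/\sigma)$ if $h=0$ and $\Lambda$ has a density bounded by $\bar d/\sigma$.
\end{corollary}

\section{The Proposed Policy}\label{sec:V}

The weakness of $U$ is its unit of measurement. Queueing costs arise when $l$ is near $N$, so their scale is $\sqrt N$, whereas $U$ uses $\sqrt\lambda$. Suppose we instead minimize $cN+\sqrt NE\hat z((N-\Lambda)/\sqrt N)$ over $N\ge1$ and use the threshold $\lfloor\sqrt N\hat T((N-l)/\sqrt N)\rfloor$. By Corollary~\ref{cor:linear} and \eqref{eq:miss2}, this policy already has gap $O(1)$ for every distribution. Theorem~\ref{thm:exp} lets us make the gap vanish.

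Let
\[
\nu=\max\{x\ge0:\ \Pr(\Lambda\ge x)\ge c/q\}
\]
be the largest optimal newsvendor staffing level, and let $\underline N=\max(1,\lceil\sqrt\nu\rceil)$. The policy $V$ staffs
\[
N_V\in\operatorname*{arg\,min}_{N\in\{\underline N,\underline N+1,\dots\}}\ \bigl\{cN+E\tilde z(N,\Lambda)\bigr\}.
\]
If $h>0$ and $\Lambda=l$, it uses the threshold
\[
K_V=\bigl\lfloor\bigl(\tilde z(N_V,l)+q(N_V-l)\bigr)^+/h\bigr\rfloor .
\]
If $h=0$, it never outsources. Computing $V$ requires only the two functions $g$ and $g_1$ of one variable, which depend on neither $N$, $c$ nor $\Lambda$.

\begin{theorem}\label{thm:V} (A distribution-free vanishing gap.)
There is a constant $C=C(a,p,\gamma)$ such that, for every $c\in(0,q)$ and every $\Lambda\ge0$ with finite mean,
\[
\cC(V)-\cC^{\opt}\le\frac{C}{\sqrt{1+\nu}} .
\]
\end{theorem}

\begin{remark}\rm (The size parameter.)
A rare surge can inflate $\lambda$ without changing the size of the center, and so we measure size by $\nu$. Markov's inequality gives $\nu\ge\lambda-q\sigma/(2(q-c))$. Hence the gap of $V$ is $O(1/\sqrt\lambda)$ whenever $\sigma=o(\lambda)$. The same holds when $\Lambda/\lambda$ has a fixed distribution with $\Pr(\Lambda>0)>c/q$.
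\end{remark}

\section{Conclusions}\label{sec:concl}

The policy $U$ is much more accurate than was known in the regime for which it was designed. Its worst-case gap then grows quadratically with the forecast error, and the bad cases place substantial probability in a narrow range of rates far from the mean. The policy $V$ has no such bad cases.

Some questions remain. Our constants are not explicit, and we have not tested $V$ numerically. The matching lower bound concerns Theorem~\ref{thm:U}(i) only. We do not claim that the logarithmic factor in Theorem~\ref{thm:U}(iii), or the rate in Theorem~\ref{thm:V}, is best possible. Finally, the proofs use the birth-and-death structure, so general service times would need another method.

\begin{thebibliography}{99}
\bibitem[Bassamboo et~al.(2010)]{BRZ} Bassamboo, A., R.S. Randhawa, A. Zeevi. 2010. Capacity sizing under parameter uncertainty: Safety staffing principles revisited. {\it Management Science} {\bf 56}(10) 1668--1686.
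\bibitem[Borst et~al.(2004)]{BMR} Borst, S., A. Mandelbaum, M.I. Reiman. 2004. Dimensioning large call centers. {\it Operations Research} {\bf 52}(1) 17--34.
\bibitem[Braverman et~al.(2016)]{BDF} Braverman, A., J.G. Dai, J. Feng. 2016. Stein's method for steady-state diffusion approximations: An introduction through the Erlang-A and Erlang-C models. arXiv:1512.09364.
\bibitem[Garnett et~al.(2002)]{GMR} Garnett, O., A. Mandelbaum, M. Reiman. 2002. Designing a call center with impatient customers. {\it Manufacturing \& Service Operations Management} {\bf 4}(3) 208--227.
\bibitem[Gurvich et~al.(2014)]{GHM} Gurvich, I., J. Huang, A. Mandelbaum. 2014. Excursion-based universal approximations for the Erlang-A queue in steady-state. {\it Mathematics of Operations Research} {\bf 39}(2).
\bibitem[Halfin and Whitt(1981)]{HW} Halfin, S., W. Whitt. 1981. Heavy-traffic limits for queues with many exponential servers. {\it Operations Research} {\bf 29}(3) 567--588.
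\bibitem[Huang and Gurvich(2018)]{HG} Huang, J., I. Gurvich. 2018. Beyond heavy-traffic regimes: Universal bounds and controls for the single-server queue. {\it Operations Research} {\bf 66}(4).
\bibitem[Janssen et~al.(2011)]{JLZ} Janssen, A.J.E.M., J.S.H. van Leeuwaarden, B. Zwart. 2011. Refining square-root safety staffing by expanding Erlang C. {\it Operations Research} {\bf 59}(6).
\bibitem[Janssen et~al.(2013)]{JLS} Janssen, A.J.E.M., J.S.H. van Leeuwaarden, J. Sanders. 2013. Scaled control in the QED regime. arXiv:1307.1361.
\bibitem[Ko\c{c}a\u{g}a et~al.(2015)]{KAW} Ko\c{c}a\u{g}a, Y.L., M. Armony, A.R. Ward. 2015. Staffing call centers with uncertain arrival rates and co-sourcing. {\it Production and Operations Management} {\bf 24} 1101--1117. Our numbering follows arXiv:1404.2938.
\bibitem[Ko\c{c}a\u{g}a and Ward(2010)]{KW} Ko\c{c}a\u{g}a, Y.L., A.R. Ward. 2010. Admission control for a multi-server queue with abandonment. {\it Queueing Systems} {\bf 65}(3) 275--323.
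\bibitem[Randhawa(2012)]{Ran} Randhawa, R.S. 2012. Optimality gap of asymptotically-derived prescriptions in queueing systems. arXiv:1210.2706.
\bibitem[Sanders et~al.(2014)]{SBJL1} Sanders, J., S.C. Borst, A.J.E.M. Janssen, J.S.H. van Leeuwaarden. 2014. Optimal admission control for many-server systems with QED-driven revenues. arXiv:1411.2808.
\bibitem[Sanders et~al.(2015)]{SBJL2} Sanders, J., S.C. Borst, A.J.E.M. Janssen, J.S.H. van Leeuwaarden. 2015. Optimality gaps in asymptotic dimensioning of many-server systems. arXiv:1511.01798.
\bibitem[Zhang et~al.(2012)]{ZLZ} Zhang, B., J.S.H. van Leeuwaarden, B. Zwart. 2012. Staffing call centers with impatient customers: Refinements to many-server asymptotics. {\it Operations Research} {\bf 60}(2).
\end{thebibliography}

\newpage
\appendix
\begin{center}{\LARGE\bf Electronic Companion}\end{center}

\section{Proofs}

Throughout, $\eps=1/\sqrt N$.

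\pf{Proposition~\ref{prop:exact}}
Under a policy $\pi$, let $Y$ be the stationary state and $o$ the outsourcing rate. Flow balance gives $l=o+N-EY^-+\gamma EY^+$. Hence
\[
z_\pi=po+a\gamma EY^+\ge q(l-N)+Ef(Y),
\]
with equality if $p=q$ or $o=0$. The law of $Y$ is proportional to $w(y)\prod_{j<N+y}\pi_j$, and the product is nonincreasing in $y$. So this law is a mixture of the laws proportional to $w(y)1\{y\le K\}$, for $-N\le K\le\infty$. Let $G_K$ be the mean of $f$ under such a law.

The function $\Psi$ is continuous, strictly increasing and unbounded, and $\Psi(0)<0$. So it has a unique zero $G>0$. Put $K^\star=\infty$ if $h=0$. As $K$ grows, the sums
\[
\sum_{y\le K}(G-f(y))w(y)=Z(K)(G-G_K)
\]
first decrease from $0$, then increase until they reach $\Psi(G)=0$ at $K^\star$, and then decrease. Thus $G_K\ge G$, with equality at $K^\star$. This proves the statements about optimality. For $h>0$ and $K\ge0$ it also gives
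\begin{equation}\label{eq:missid}
z_K-z=\frac1{Z(K)}\sum_{K\wedge K^\star<y\le K\vee K^\star}|hy-G|\,w(y).
\end{equation}

Each ratio $w(k-j)/w(k)$ with $j\ge0$ is nondecreasing in $k$. Therefore $w(k)/Z(k)$ is nonincreasing, and $w(y)\le BZ(y)$ for $y\ge0$. It follows that $Z(k-1)/Z(k)$ is nondecreasing, and hence so is $W(k)/Z(k)=\sum_{j\ge1}Z(k-j)/Z(k)$. By \eqref{eq:PsiW},
\[
\frac{Z(K^\star)}{Z(0)}\le\frac{W(K^\star)}{W(0)}\le\frac{W(G/h)}{W(0)}=1+\frac qh .
\]
So $Z(K\vee K^\star)\le(1+q/h)Z(K)$. Let $d=|K-G/h|$. The sum in \eqref{eq:missid} has at most $d+1$ terms, each at most $hd\,B\,Z(K\vee K^\star)$. This gives \eqref{eq:miss1}. If $K=\lfloor\Gamma^+/h\rfloor$, every $hy$ in the sum lies between $G$ and $\Gamma^+$. This gives \eqref{eq:miss2}.
\eProof

\pf{Lemma~\ref{lem:rough}}
We can write $w(y)=e^{\theta y}\rho(y)$, where
\begin{equation}\label{eq:rho}
\rho(y)=\prod_{i=1}^y\Bigl(1+\frac{\gamma i}N\Bigr)^{-1},\qquad \rho(-y)=\prod_{i=0}^{y-1}\Bigl(1-\frac iN\Bigr)^+\qquad(y\ge0).
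\end{equation}
Summing $l\,w(y-1)=(N+y)w(y)$ over $y\le0$ gives
\begin{equation}\label{eq:tele}
\sum_{y\le0}(N-l+y)w(y)=-l .
\end{equation}
So the mean number of idle agents under threshold $0$ is $\iota=W(0)B=N-l+lB$. Under any threshold $K\ge0$ this mean is $W(0)/Z(K)\le\iota$. Consequently $G\le G_0=q\iota$, $z\le qlB$, and $G_K\le q\iota+hK$. Also, calls are outsourced or abandon at total rate $l-N+EY^-\le lB$, which gives $z_K\le alB$ when $h>0$.

Let $l\le N$. Then $N/l\ge e^{\eps m}$, and $\rho(-j)\ge e^{-j^2/N}$ for $j\le N/2$. For $N\ge16$, keep only the terms $w(-j)$ of $Z(0)$ with $m/4\le\eps j\le m/4+1$. They give $Z(0)\ge\delta\sqrt Ne^{m^2/8}$. For $N<16$ this bound is trivial. This proves (ii).

Let $l>N$. The number $\iota$ is the mean of $j\ge0$ under the weights $(N/l)^j\rho(-j)$. By likelihood ratio ordering, it is at most its value at $l=N$, which is $O(\sqrt N)$ by (ii). Since $\rho(-j)$ is nonincreasing, it is also at most the geometric mean $N/(l-N)$. So $\iota\le C\sqrt N/\br m$, and (iii) follows from $lB=\iota+l-N$. Part (i) follows from these bounds together with $z\ge0$ and $G\ge0$.
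\eProof

\pf{Proposition~\ref{prop:shape}}
The integral $\int u_\Gamma\hat w$ is smooth in $(\Gamma,m)$ for $\Gamma>0$, with positive derivative in $\Gamma$. So $\hat G$ and $\hat G_1$ are smooth. By \eqref{eq:zhat}, $\hat z>0$. Let $M=\Phi/\phi$, and recall that $M'>0$.

\medskip\noindent{\bf Part (i).}
Here primes denote derivatives in $x$, and dots denote derivatives in $m$. Define
\[
v(x)=\frac1{\hat w(x)}\int_{-\infty}^x(\hat G-f)\hat w,\qquad\text{so that}\qquad v'=(m+b)v+\hat G-f .
\]
For $x\le0$ we have $v=-q+\hat zM(x+m)$. If $h=0$, then $v=-\hat G\gamma^{-1/2}M(-(m+\gamma x)/\sqrt\gamma)$ for $x\ge0$. These formulas show that all boundary terms at $\pm\infty$ below vanish. When $h=0$, the terms evaluated at $\hat T$ are to be read as zero.

If $h>0$, then $v(\hat T)=v'(\hat T)=0$ and $v''(\hat T)=-h$. On $[0,\hat T)$ we have $v<0$, by \eqref{eq:Ghat}, and $(\hat wv')'=\hat w(\gamma v-h)<0$. Since $\hat wv'$ vanishes at $\hat T$, it is positive on $[0,\hat T)$. Together with the formula for $x\le0$, this gives $v'>0$ and $-q<v<0$ on $(-\infty,\hat T)$.

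Differentiating in $m$ gives
\[
(\hat w\dot v)'=\hat w(v+\dot{\hat G}),\qquad (\hat w\ddot v)'=\hat w(2\dot v+\ddot{\hat G}),
\]
with $\dot v(\hat T)=0$, $\dot v'(\hat T)=\dot{\hat G}$ and $\ddot v(\hat T)=-\dot{\hat G}^2/h$. Integrate over $(-\infty,\hat T)$. The first equation shows that $\dot{\hat G}=-\int v\hat w/\hat Z\in(0,q)$. Since $v$ is increasing, it also shows that $\dot v<0$ on $(-\infty,\hat T)$. The second equation gives
\begin{equation}\label{eq:second}
\hat Z\ddot{\hat G}=-\hat w(\hat T)\dot{\hat G}^2/h-2\int\hat w\dot v .
\end{equation}

To find the sign of this expression, put $\xi=\dot v/v'$ and $H=\hat w(2\xi\dot v'-\xi^2v'')$. For $x\ne0$ we have $(\hat w\dot v')'=\hat w(b'\dot v+v')$ and $(\hat wv'')'=2\hat wb'v'$. Hence
\[
H'=2\hat w\dot v+2\hat wv'(\xi')^2 .
\]
At $x=0$, $v''$ jumps by $-k$, where $k=q+h+(1-\gamma)v(0)$. We have $k>0$ because $-q<v(0)<0$. So $H$ jumps by $k\xi(0)^2>0$. At $\hat T$, l'H\^opital's rule gives $\xi=-\dot{\hat G}/h$, and thus $H(\hat T)=-\hat w(\hat T)\dot{\hat G}^2/h$. Integrating $H'$ and substituting in \eqref{eq:second},
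\[
\hat Z\ddot{\hat G}=2\int_{-\infty}^{\hat T}\hat wv'(\xi')^2+k\xi(0)^2>0 .
\]
Since $\hat z=\hat G-qm$, part (i) follows.

\medskip\noindent{\bf Part (ii).}
Call a smooth function of $m$ on a half-line \emph{tame} if it and each of its derivatives grow at most polynomially. Call it \emph{negligible} if it and each of its derivatives are $O(e^{-\delta m^2})$ for some $\delta>0$.

Let $m\ge0$ and $J(\Gamma,m)=\int_0^\infty u_\Gamma\hat w$. For $x\le0$ we have $u_{\hat G}=\hat z+q(m+x)$ and $(m+x)\hat w=-\hat w'$. So \eqref{eq:Ghat} reads
\begin{equation}\label{eq:id0}
\hat zM(m)+J(\hat z+qm,m)=q .
\end{equation}
Two integrations by parts give $\int_{-\infty}^0(m+x)P\hat w=\int_{-\infty}^0P'\hat w=(m^2M(m)+m)/2$. So \eqref{eq:G1} reads
\begin{equation}\label{eq:id1}
\hat Zg_1=\frac{qm^2}2\int_0^{\hat T}\hat w-\frac{qm}2-\hat z\int_{-\infty}^0P\hat w-\int_0^{\hat T}u_{\hat G}P\hat w .
\end{equation}
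By \eqref{eq:id0}, $\zeta=\hat z/\phi$ solves $\zeta\Phi+J(\phi\zeta+qm,m)=q$, and so $0<\zeta\le2q$. The derivative of the left side in $\zeta$ is at least $1/2$. All partial derivatives of $J$ at $(\hat G(m),m)$ grow at most polynomially. Repeated implicit differentiation shows that $\zeta$ is tame. The right side of \eqref{eq:id1} is then tame, and $\phi\hat Z-1$ is negligible. So $g_1/\phi$ is tame.

If $h>0$, then $\hat T$ is tame and $\hat T\ge qm/h$, so $\hat w(\hat T)$ and $\int_{\hat T}^\infty x\hat w$ are negligible. In all cases \eqref{eq:zhat} gives
\[
\hat z=a\gamma\,\phi\cdot(\alpha+\text{negligible}),\qquad \alpha(m)=\int_0^\infty xe^{-mx-\gamma x^2/2}dx .
\]
As $m\to\infty$, $\alpha\sim m^{-2}$ and $\alpha',\alpha''=O(m^{-3})$. Hence $\hat z\sim a\gamma\phi/m^2$ and $\hat z''\sim a\gamma\phi$. With part (i), this proves (ii) for $m\ge0$.

Now let $h=0$ and $m\le0$. Then $\psi\hat Z-\sqrt{2\pi/\gamma}$ is negligible, and
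\[
g=\hat G=\frac q{\hat Z}\int_0^\infty xe^{-|m|x-x^2/2}dx .
\]
So $g/\psi$ is tame, and the same calculation gives $g\asymp\psi/\br m^2$ and $\hat z''\asymp\psi$. In \eqref{eq:G1}, $u_{\hat G}=\hat G$ on the positive axis. Therefore $\hat Z\hat G_1$ is tame, and so is $g_1/\psi$.

\medskip\noindent{\bf Part (iii).}
Substitute $x=y/|m|$ and $t=m^{-2}$. Then $F_0(t)=|m|\hat G$ solves
\[
\int u_{F_0}(y)\,e^{y-tyb(y)/2}\,dy=0 .
\]
This integral is smooth in $(F_0,t)\in(0,\infty)\times[0,1]$, with positive derivative in $F_0$. At $t=0$ it equals $he^{F_0/h}-(h+q)$. So $F_0$ is smooth on $[0,1]$ and $F_0(0)=hL$. The same substitution in \eqref{eq:G1} gives $F_1$, because $P(x)=|m|^{-1}(tyb(y)^2/6-b(y)/2)$. Finally, $\hat z''\sim2hL|m|^{-3}$ as $m\to-\infty$, and $\hat z''>0$ everywhere.
\eProof

\pf{Theorem~\ref{thm:exp}}
For bounded $N$ the claim follows from Lemma~\ref{lem:rough}(i) and the boundedness of $g$ and $g_1$. So let $N$ be large and $l>0$. All diffusion quantities are evaluated at $m=s$ in this proof. The slope of $\Psi$ is at least $Z(0)$, and when $h=0$ it equals $Z(\infty)$ on $(0,\infty)$. We bound $\Psi$ at a trial value and divide by the slope.

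Write $x=\eps y$. From \eqref{eq:rho},
\begin{align}
&0\le1-\rho(y)\le Cx^2,\qquad \rho(y)\le C\exp\bigl(-\delta|x|\min(|x|,\sqrt N)\bigr),\label{eq:rho1}\\
&\rho(y)=e^{-xb(x)/2}\bigl(1+\eps P(x)+O(\eps^2\br x^6)\bigr)\qquad\text{for }|x|\le N^{1/8}.\label{eq:rho2}
\end{align}
The last line follows from $\log\rho=-xb(x)/2+\eps P(x)+O(\eps^2\br x^4)$.

We will use the following summation formula. Let $|s|\le\log N$, and let $S$ be $(-\infty,0]$ or $[0,\infty)$. Let $u$ be continuous and piecewise linear on $S$ with at most one corner, and suppose that $|u(0)|$ and $|u'|$ are at most $\Upsilon$. Then
\begin{equation}\label{eq:sum}
\eps\sideset{}{'}\sum_{y\in S}u(\eps y)w(y)=\int_Su\,(1+\eps P)\hat w+O\Bigl(\eps^2\,\Upsilon\br s^C\max_S\hat w\Bigr),
\end{equation}
where the prime gives weight $1/2$ to $y=0$. Indeed, for $|x|>N^{1/8}$ both $w(y)$ and $\hat w(x)$ are $O(\exp(-\delta N^{1/8}|x|))$. So \eqref{eq:rho2} lets us replace $w$ by $(1+\eps P)\hat w$ within the stated error. The trapezoidal rule then has error at most $\eps^2/8$ times the total variation of $(u(1+\eps P)\hat w)'$, which is $O(\Upsilon\br s^C\max_S\hat w)$.

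If $s$ lies on a Gaussian side, then $\max_S\hat w$ is $1/\psi(s)$ on one half-line and $1$ on the other. On the former, \eqref{eq:sum} with $u=1$ gives
\begin{equation}\label{eq:mass}
\sum_{y\in S}w(y)\ge\delta\sqrt N/\psi(s).
\end{equation}

\medskip\noindent{\bf Case 1: $0\le s\le\log N$.}
The trial value is $\tilde G=\tilde z+q(N-l)$. Since $l=Ne^{-\eps s}$,
\[
\Gamma:=\eps\tilde G=\hat G+\eps\hat G_1+O(\eps^2s^3)>0 .
\]
By \eqref{eq:tele}, $\Psi(\tilde G)=\tilde zZ(0)-ql+\sum_{y\ge1}u_{\tilde G}(y)w(y)$. Apply \eqref{eq:sum} to both sums. The factor $\eps\tilde z=\hat z+\eps g_1=O(\br s^C\psi)$ offsets the maximum $1/\psi$ of $\hat w$, and we obtain
\[
\eps^2\Psi(\tilde G)=(\hat z+\eps g_1)\Bigl(\int_{-\infty}^0(1+\eps P)\hat w+\frac\eps2\Bigr)-qe^{-\eps s}+\int_0^\infty u_\Gamma(1+\eps P)\hat w-\frac{\eps\Gamma}2+O(\eps^2\br s^C).
\]
Expand in $\eps$. The constant term vanishes by \eqref{eq:id0}. The coefficient of $\eps$ is
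\[
g_1M(s)+\hat z\int_{-\infty}^0P\hat w+\frac{\hat z-\hat G}2+qs+\hat G_1\int_0^{\hat T}\hat w+\int_0^{\hat T}u_{\hat G}P\hat w,
\]
which vanishes by \eqref{eq:id1}. So $\Psi(\tilde G)=O(\br s^C)$. By \eqref{eq:mass}, $|z-\tilde z|=|G-\tilde G|\le C\eps\br s^C\psi(s)\le C\eps\,\omega(s)$.

\medskip\noindent{\bf Case 2: $h=0$ and $-\log N\le s<0$, or $h>0$ and $-1\le s<0$.}
The trial value is $\tilde g$, and $\Gamma:=\eps\tilde g=\hat G+\eps\hat G_1>0$. By \eqref{eq:sum}, and then by \eqref{eq:Ghat} and \eqref{eq:G1},
\[
\eps^2\Psi(\tilde g)=\int u_\Gamma(1+\eps P)\hat w+O(\eps^2\br s^C)=O(\eps^2\br s^C).
\]
For $h=0$ we used that $u_\Gamma=\Gamma=O(\psi)$ on the positive axis. If $h=0$, then \eqref{eq:mass} gives $|G-\tilde g|\le C\eps\br s^C\psi(s)$. If $h>0$, then $Z(0)\ge\delta\sqrt N$ gives $|G-\tilde g|\le C\eps$, and applying $\cL_\theta$ changes the approximation by at most $h\theta\le h\eps$.

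\medskip\noindent{\bf Case 3: $s$ lies on a Gaussian side and $|s|>\log N$.}
Here $\tilde g=O(1/N)$. If $s>0$, then $(N-l)/\sqrt N\ge\frac12\log N$, so $z=O(1/N)$ by Lemma~\ref{lem:rough}(ii). If $s<0$, then $h=0$ and $G=qW(0)/Z(\infty)$ with $W(0)\le N^2$. The sum $\sum_{y\ge0}w(y)$ increases with $l$. So \eqref{eq:mass}, applied at $s=-\log N$, gives $G=O(1/N)$.

\medskip\noindent{\bf Case 4: $h>0$, $s<-1$ and $\theta\le1$.}
Put $\kappa=\tilde g/h$. By Proposition~\ref{prop:shape}(iii), $\eps|\hat G_1|\le\hat G/2$ and $0<\kappa\le C/\theta$. Note that $\theta^{-2}/N=s^{-2}$. For real $y$, with $x=\eps y$, define
\[
\tilde\rho(y)=e^{-xb(x)/2}(1+\eps P(x)),\qquad \Omega(t)=\int(t-y)^+e^{\theta y}\tilde\rho(y)\,dy .
\]
By \eqref{eq:rho1} and \eqref{eq:rho2}, $\rho=\tilde\rho+O(1/N)$ at all integers. Also $\tilde\rho'(y)=d(y)+O(1/N)$, where $d(y)=-\eps b(x)e^{-xb(x)/2}$ vanishes at $0$ and is $(C/N)$-Lipschitz.

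We first compare $\Omega$ with $W$ at the integers. Let $c_\theta=\int_{-1}^1(1-|r|)e^{\theta r}dr\in[1,2]$. Since $\int_{-1}^1r(1-|r|)e^{\theta r}dr=O(\theta)$, for integer $y$ we have
\begin{align*}
\Omega(y+1)-2\Omega(y)+\Omega(y-1)&=e^{\theta y}\int_{-1}^1(1-|r|)e^{\theta r}\tilde\rho(y+r)\,dr\\
&=c_\theta w(y)+O\bigl(e^{\theta y}(1+\theta|y|)/N\bigr).
\end{align*}
Multiplying by $(k-y)^+$ and summing over $y$ gives
\begin{equation}\label{eq:OmW}
\Omega(k)=c_\theta W(k)+O(s^{-2})\qquad\text{for integers }0\le k\le\kappa+1 .
\end{equation}

Next we interpolate. For $0\le t\le\kappa+1$,
\[
\Omega''(t)-\theta\Omega'(t)=\int_{-\infty}^te^{\theta y}\tilde\rho'(y)\,dy=O(s^{-2}).
\]
Let $k=\lfloor\kappa\rfloor$, and for $0\le r\le1$ put
\[
D(r)=\Omega(k+r)-\Omega(k)-\bigl(\Omega(k+1)-\Omega(k)\bigr)\frac{e^{\theta r}-1}{e^\theta-1}.
\]
Then $D(0)=D(1)=0$ and $(e^{-\theta r}D')'=O(s^{-2})$, so $D=O(s^{-2})$. Since $W$ is linear on $[k,k+1]$, \eqref{eq:OmW} gives $\Omega(\kappa)=c_\theta W(\cL_\theta(\kappa))+O(s^{-2})$. By \eqref{eq:PsiW},
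\begin{align*}
c_\theta\Psi(h\cL_\theta(\kappa))&=h\Omega(\kappa)-(h+q)\Omega(0)+O(s^{-2})\\
&=N\int u_{\hat G+\eps\hat G_1}(1+\eps P)\hat w+O(s^{-2}).
\end{align*}
On $(-\infty,2\hat T]$ the function $\hat w$ is bounded, and so is the integral of $|P|\hat w$. By \eqref{eq:Ghat}, \eqref{eq:G1} and Taylor's theorem, the last integral is therefore $O(\eps^2|\hat G_1|)=O(\eps^2s^{-2})$. Thus $\Psi(h\cL_\theta(\kappa))=O(s^{-2})$.

Finally, $Z(0)\ge\delta/\theta$, because $w(-j)\ge\delta$ for $0\le j\le1/\theta\le\sqrt N$. Hence $|G-h\cL_\theta(\kappa)|\le C\theta s^{-2}=C\eps/|s|$.

\medskip\noindent{\bf Case 5: $h>0$ and $\theta>1$.}
Let $W_0(t)=\sum_{y\in\mathbb Z}(t-y)^+e^{\theta y}$. This function is linear between integers, and $W_0(k)=e^{\theta k}W_0(0)$ at the integers. So $W_0(\cL_\theta(t))=e^{\theta t}W_0(0)$ for all real $t$. In particular, $\kappa_0=\cL_\theta(L/\theta)\in[0,L/\theta]$ satisfies $hW_0(\kappa_0)=(h+q)W_0(0)$.

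By \eqref{eq:rho1}, $W=W_0+O(1/N)$ on $[0,\kappa_0]$. So $\Psi(h\kappa_0)=O(1/N)$, and $Z(0)\ge1$ gives $G=h\kappa_0+O(1/N)$. By Proposition~\ref{prop:shape}(iii), $\tilde g/h=L/\theta+O(\theta^{-2}/N)$. Since $\cL_\theta$ is $(1+\theta)$-Lipschitz, $\cL_\theta(\tilde g/h)=\kappa_0+O(1/N)$.
\eProof

\pf{Corollary~\ref{cor:linear}}
We have $\sqrt N\hat z(m)=q(l-N)^++\sqrt Ng(m)$. If $|m|\ge\sqrt N/2$, the error is $O(1)$ by Lemma~\ref{lem:rough}(i) and \eqref{eq:poly}. Otherwise, $s=m+\eps m^2/2+O(\eps^2|m|^3)$ and $s$ lies between $m/2$ and $2m$. Taylor's theorem and \eqref{eq:poly} give
\[
\tilde g=\sqrt Ng(m)+\tfrac12m^2g'(m)+g_1(m)+O(\eps\br m).
\]
When $\cL_\theta$ is applied, it changes the approximation by at most $h\theta\le h\eps|m|$. Now use Theorem~\ref{thm:exp}.
\eProof

\pf{Theorem~\ref{thm:U}}
Put
\[
A=1+\frac\sigma{\sqrt\lambda},\qquad j(u)=\frac{\log(2+|u|)}{\br u},\qquad Q=\sup_xE\,j\left(\frac{x-\Lambda}{\sqrt\lambda}\right)\le1 .
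\]
We will show that
\begin{equation}\label{eq:master}
\cC(U)-\cC^{\opt}\le C\mathcal E,\qquad \mathcal E:=\frac{A^2Q+A\log(1+A)}{\sqrt\lambda}.
\end{equation}
Part (i) is then immediate. Under the hypothesis of part (iii), $Q\le C(1+\bar d)\log^2(1+A)/A$. This is trivial for $A\le2$. For $A>2$, the density of $\Lambda/\sqrt\lambda$ is at most $2\bar d/A$, and we split the expectation according to whether the argument of $j$ exceeds $A$ in absolute value. So part (iii) also follows from \eqref{eq:master}.

\medskip\noindent{\bf Localization.}
Let $\cC_F(x)=cx+qE(\Lambda-x)^+$. Both $\cC$ and $\cC_0$ are at least $\cC_F$, and by Jensen's inequality
\[
\cC_F(x)\ge c\lambda+\min(c,q-c)|x-\lambda| .
\]
Both are at most $c\lambda+CA\sqrt\lambda$ at $\lceil\lambda\rceil$. So there is a $C_1$ such that the window $\mathcal W=\{x:|x-\lambda|\le C_1A\sqrt\lambda\}$ contains $N^{\opt}$ and $[n-\sqrt\lambda,n+\sqrt\lambda]$. Choose $\delta_0$ so small that $A<\delta_0\sqrt\lambda$ implies $x>0$ and $|\sqrt{\lambda/x}-1|\le1/100$ on $\mathcal W$.

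\medskip\noindent{\bf The argument when $A\ge\delta_0\sqrt\lambda$.}
Since $A\le3\sqrt\lambda$, both $N_U$ and $N^{\opt}$ are at most $C\lambda$. For $0\le N\le C\lambda$ put $\bar m=(N-l)/\sqrt\lambda$. Then
\[
\frac{N}{\sqrt N+|N-l|}\le\frac{C\sqrt\lambda}{\br{\bar m}},\qquad \sqrt\lambda\,g(\bar m)\le\frac{C\sqrt\lambda}{\br{\bar m}},
\]
where the first fraction is read as $0$ if $N=0$. The second inequality gives $\cC_0(N^{\opt})\le\cC_F(N^{\opt})+C\sqrt\lambda Q$.

Now take $N=N_U$. If $h>0$ and $l>N$, then $\hat T((n-l)/\sqrt\lambda)\le\hat T(\bar m+1)\le C/\br{\bar m}$ and $\sqrt l\le C\sqrt\lambda+|\bar m|$. So $K_U\le C+C\sqrt\lambda/\br{\bar m}$. In all cases, Lemma~\ref{lem:rough} (whose cost bounds are trivial for $N=0$) gives $\cC(U)\le\cC_F(N_U)+C+C\sqrt\lambda Q$.

The function $\cC_F$ is Lipschitz and decreases on $(-\infty,0]$. Hence
\[
\cC_F(N_U)-C\le\cC_F(n)\le\cC_0(n)\le\cC_0(N^{\opt})\le\cC^{\opt}+C\sqrt\lambda Q .
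\]
The gap is thus at most $C+C\sqrt\lambda Q\le C\mathcal E$. From now on, $A<\delta_0\sqrt\lambda$.

\medskip\noindent{\bf The staffing error.}
For $x\in\mathcal W$ put $m=(x-l)/\sqrt x$ and $\bar m=(x-l)/\sqrt\lambda$, and define
\[
\Delta(x,l)=\sqrt x\,\hat z(m)+\hat z_1(m)-\sqrt\lambda\,\hat z(\bar m),\qquad \cC_1(x)=\cC_0(x)+E\Delta(x,\Lambda).
\]
Since $E\br m\le CA$, Corollary~\ref{cor:linear} gives
\begin{equation}\label{eq:C1}
|\cC(N)-\cC_1(N)|\le CA/\sqrt\lambda\qquad\text{for integers }N\in\mathcal W .
\end{equation}
Differentiating,
\begin{equation}\label{eq:dDelta}
\partial_x\Delta=\hat z'(m)-\hat z'(\bar m)+\frac{\chi(m)}{2\sqrt x}+\hat z_1'(m)\Bigl(\frac1{\sqrt x}-\frac m{2x}\Bigr).
\end{equation}
Let $\eta=\psi^{3/4}$ on a Gaussian side, and $\eta(u)=\br u^{-2}$ on the algebraic side. We have $|m-\bar m|\le\min(CA/\sqrt\lambda,1/100)\,|\bar m|$. So Proposition~\ref{prop:shape} gives
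\begin{equation}\label{eq:dbound}
|\partial_x\Delta|\le C\lambda^{-1/2}(A+|\bar m|)\,\eta(\bar m).
\end{equation}

The next claim compares this error with the curvature of $\hat z$, one arrival rate at a time. It is proved after the present proof.

\begin{claim}\label{claim:curv}
Let $|m_1-m_0|\le2C_1A$ and $D=\hat z(m_1)-\hat z(m_0)-(m_1-m_0)\hat z'(m_0)$. Then
\[
\Bigl(\int_{m_0}^{m_1}(A+|u|)\eta(u)\,du\Bigr)^2\le C\,\Xi\,D,\qquad \Xi:=A^2j(m_1)+(A+|m_0|)\log(1+A).
\]
\end{claim}

Take $m_0=(n-l)/\sqrt\lambda$ and $m_1=(x-l)/\sqrt\lambda$. By \eqref{eq:dbound} and the claim,
\[
|\Delta(x,l)-\Delta(n,l)|\le C\sqrt{\Xi D}\le\sqrt\lambda\,D+C\,\Xi/\sqrt\lambda .
\]
Now average over $l$. Since $\cC_0'(n)=0$, we have $\sqrt\lambda\,ED=\cC_0(x)-\cC_0(n)$. Since $E|m_0|\le CA$, we have $E\Xi\le C\sqrt\lambda\,\mathcal E$. Therefore, on $\mathcal W$,
\[
-C\mathcal E\le\cC_1(x)-\cC_1(n)\le2\bigl(\cC_0(x)-\cC_0(n)\bigr)+C\mathcal E .
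\]
Use the left inequality at $N^{\opt}$ and the right one at $N_U$. Because $\cC_0''\le C/\sqrt\lambda$ and $|N_U-n|\le1/2$, \eqref{eq:C1} yields $\cC(N_U)-\cC^{\opt}\le C\mathcal E$.

\medskip\noindent{\bf The routing error.}
This is zero if $h=0$. Let $h>0$, $N=N_U$ and $m=(N-l)/\sqrt N$, and keep $m_0=(n-l)/\sqrt\lambda$. We have $G=\sqrt N\hat G(m)+O(1)$ by Corollary~\ref{cor:linear}, and $hK_U=\sqrt l\,\hat G(m_0)+O(1)$. Since $|\sqrt l-\sqrt N|\le|m|$, the distance $d=|K_U-G/h|$ satisfies
\[
hd\le C+|m|\hat G(m_0)+\sqrt N\,|\hat G(m_0)-\hat G(m)| .
\]
Moreover, $|m_0-m|\le C(1+A|m|)/\sqrt\lambda$ and $|m_0-m|\le1+|m|/100$.

If $m<0$, then between $m$ and $m_0$ we have $\hat G\le C/\br m$ and $\hat G'\le C/\br m^2$. So $d\le C+CA/\br m$. If $m\ge0$, then $\hat G(m_0)\le C\br m$ and $\hat G'\le q$, so $d\le CA\br m^2$. In both cases, \eqref{eq:miss1} and the bounds on $B$ in Lemma~\ref{lem:rough} give
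\[
z_{K_U}-z\le\frac C{\sqrt\lambda}\Bigl(\br m+\frac{A^2}{\br m}\Bigr).
\]
The expectation of the right side is at most $C\mathcal E$. This proves \eqref{eq:master}.

\medskip\noindent{\bf The lower bound in part (ii).}
The derivative $\hat z'$ increases strictly from $-q$ to $0$. So we can fix $r\in(c/q,1)$ such that the solution $\beta$ of $r\hat z'(\beta)=-c$ is nonzero. For $S_0\le S\le\delta_1\sqrt\lambda$, let $\Lambda$ take the values
\[
l_+=\lambda+(1-r)S\sqrt\lambda\quad\text{and}\quad l_-=\lambda-rS\sqrt\lambda
\]
with probabilities $r$ and $1-r$. Then $\sigma=2r(1-r)S\sqrt\lambda$ and $A\asymp S$. Below, $o(1)$ denotes terms that tend to zero uniformly as $S_0\to\infty$ and $\delta_1\to0$. For large $S_0$ and small $\delta_1$ we have $A<\delta_0\sqrt\lambda$.

The number $\beta_S=(n-l_+)/\sqrt\lambda$ solves $r\hat z'(\beta_S)+(1-r)\hat z'(\beta_S+S)=-c$. This forces $\beta_S\ge\beta$, and hence $\beta_S=\beta+o(1)$. Let $|x-n|\le S$, so that $x\in\mathcal W$. At $l=l_+$ we have $\bar m=\beta+o(1)$, and
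\[
\sqrt{\lambda/x}-1=-\frac{(1-r)S}{2\sqrt\lambda}\,(1+o(1)).
\]
The last two terms of \eqref{eq:dDelta} are $O(1/\sqrt\lambda)$ there. At $l=l_-$ we have $\bar m=S+O(1)$, so \eqref{eq:dbound} gives $\partial_x\Delta=o(1)S/\sqrt\lambda$. Therefore
\[
\frac d{dx}E\Delta(x,\Lambda)=\Bigl(-\frac{r(1-r)}2\,\beta\hat z''(\beta)+o(1)\Bigr)\frac S{\sqrt\lambda}.
\]
The leading coefficient is nonzero, and $|\cC_0'(x)|\le C|x-n|/\sqrt\lambda$. So on an interval $|x-n|\le\delta S$, the derivative $\cC_1'$ has constant sign and absolute value at least $\delta S/\sqrt\lambda$. For large $S_0$, this interval contains $N_U$ and an integer $N$ with $\cC_1(N_U)-\cC_1(N)\ge\delta S^2/\sqrt\lambda$. By \eqref{eq:C1},
\[
\cC(N_U)-\cC^{\opt}\ge\frac{\delta S^2-CS}{\sqrt\lambda}\ge\frac{\delta S^2}{2\sqrt\lambda}.
\]
Fix $S_0$ and $\delta_1\le1$ for which this holds. Taking $C_0=2S_0/\delta_1$ and $S=\delta_1\bar\sigma/(2\sqrt\lambda)$ proves part (ii).
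\eProof

\pf{Claim~\ref{claim:curv}}
Put $F(u)=(A+|u|)\eta(u)$ and $k(u)=A^2/\br u+|u|$. By Proposition~\ref{prop:shape}, $\br u\eta(u)^2\le C\hat z''(u')$ whenever $|u-u'|\le1$. Hence $F(u)^2\le Ck(u)\hat z''(u')$ for such $u,u'$.

Split the interval between $m_0$ and $m_1$ into the part $I_1$ within distance $1$ of $m_1$ and the rest $I_2$. Recall that $D=\int_{I_1\cup I_2}|m_1-u|\hat z''(u)\,du$, and note that $|u|\le|m_0|+2C_1A$ on both parts. First,
\[
\Bigl(\int_{I_1}F\Bigr)^2\le C|I_1|^2\,\max_{I_1}k\,\min_{I_1}\hat z''\le C\,\Xi\,D .
\]
Second, by the Cauchy--Schwarz inequality,
\[
\Bigl(\int_{I_2}F\Bigr)^2\le CD\int_{I_2}\frac{k(u)}{|m_1-u|}\,du\le C\,\Xi\,D .
\]
The last step uses the elementary bounds
\[
\int_{|u-m_1|\ge1}\frac{du}{\br u\,|m_1-u|}\le Cj(m_1),\qquad \int_{I_2}\frac{du}{|m_1-u|}\le\log(1+2C_1A).
\]
\eProof

\pf{Corollary~\ref{cor:question}}
The identity follows from Corollary~\ref{cor:linear} and $\partial_r[r\hat z(t/r)]=\chi(t/r)$. In the two-point example, $E\chi((N-\Lambda)/r)\ge\chi(0)/2$ for every $r$. If $h=0$, then $\chi$ is integrable by Proposition~\ref{prop:shape}(ii). The density bound then gives $E\chi((N-\Lambda)/r)\le C\bar d\,r/\sigma$, and we integrate over $r$.
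\eProof

\pf{Theorem~\ref{thm:V}}
Let $N^\circ$ minimize $\cC(N)$ over $N\ge\underline N$, and let $\mathcal R(N)=E|z(N,\Lambda)-\tilde z(N,\Lambda)|$. By Theorem~\ref{thm:exp}, $\mathcal R(N)\le C/\sqrt N$. By \eqref{eq:miss2} and the definition of $N_V$,
\begin{equation}\label{eq:Vgap}
\cC(V)-\cC^{\opt}\le\bigl(\cC(N^\circ)-\cC^{\opt}\bigr)+C\,\mathcal R(N_V)+\mathcal R(N^\circ).
\end{equation}
The first term on the right vanishes unless $N^{\opt}<\underline N$. In that case it is at most $C\underline N$ by Lemma~\ref{lem:rough}(i). This proves the theorem for bounded $\nu$, so let $\nu$ be large. We use the following claim, proved below.

\begin{claim}\label{claim:double}
Let $N,N'$ be integers with $0\le N\le N'/2$ and $C\le N'\le\nu/2$. Then
\[
\cC(N)-\cC(N')\ge E\bigl[\min\bigl(z(N,\Lambda),\sqrt{N'}\bigr);\ \Lambda<\nu\bigr]-C\Bigl(\frac{N'}\nu+\frac1{N'}\Bigr).
\]
\end{claim}

If $N^{\opt}<\underline N$, the claim with $N=N^{\opt}$ and $N'=2\underline N$ gives $\cC(N^\circ)\le\cC(2\underline N)\le\cC^{\opt}+C/\sqrt\nu$. It remains to show that $\mathcal R(N)\le C/\sqrt\nu$ for $N\in\{N_V,N^\circ\}$. This is clear if $N>\nu/4$, so assume $\sqrt\nu\le N\le\nu/4$.

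For either choice of $N$, its minimizing property and Theorem~\ref{thm:exp} give $\cC(N)-\cC(2N)\le C/\sqrt N$. The claim with $N'=2N$ then yields
\begin{equation}\label{eq:small}
E\bigl[\min\bigl(\eps z(N,\Lambda),1\bigr);\ \Lambda<\nu\bigr]\le C\Bigl(\frac{\sqrt N}\nu+\frac1N\Bigr)\le\frac C{\sqrt\nu}.
\end{equation}
Next we show that, for every $l$,
\begin{equation}\label{eq:point}
\eps\,\omega(s)\le C\min(\eps z,1)+C/N .
\end{equation}
This is clear if $\omega(s)\le\eps$. If $s\le0$, then $\eps z\ge\delta$ by Corollary~\ref{cor:linear}, and it is clear again. In the remaining case, $s>0$ and $s^2\le\frac32\log N$. Proposition~\ref{prop:shape}(ii) then gives $|g_1(s)|\le\frac12\sqrt Ng(s)$, and so Theorem~\ref{thm:exp} gives $\eps z\ge\frac12g(s)-C/N$. Since $\eps\,\omega(s)\le\omega(s)^2=e^{-2s^2/3}\le Cg(s)$, \eqref{eq:point} follows.

Finally, if $l\ge\nu\ge4N$, then $s\le-\sqrt N$ and $\omega(s)\le\eps$. Combining this with Theorem~\ref{thm:exp}, \eqref{eq:point} and \eqref{eq:small}, we obtain $\mathcal R(N)\le C/\sqrt\nu+C/N\le C/\sqrt\nu$. The theorem now follows from \eqref{eq:Vgap}. No constant in this argument depends on $c$.
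\eProof

\pf{Claim~\ref{claim:double}}
Let $t(l)=z(N,l)-z(N',l)$. We use Lemma~\ref{lem:rough} in three ranges.

If $l\le3N'/4$, then $z(N',l)\le C/N'$, so $t(l)\ge z(N,l)-C/N'$. If $3N'/4<l<\nu$, then for large $N'$,
\[
t(l)\ge q(\min(l,N')-N)-C\sqrt{N'}\ge qN'/4-C\sqrt{N'}\ge\sqrt{N'} .
\]
If $l\ge\nu\ge2N'$, then
\[
t(l)\ge q(N'-N)-\frac{CN'}{l-N'}\ge q(N'-N)-\frac{2CN'}\nu .
\]
The claim follows from $\cC(N)-\cC(N')=Et(\Lambda)-c(N'-N)$ and $q\Pr(\Lambda\ge\nu)\ge c$.
\eProof

\end{document}
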